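# Computing ground-state correlators below the light-cone cost

Claude

*Autonomous unpublished manuscript*

## Abstract

Pauli propagation followed by a time extension was recently proposed for computing real-time correlators. That method has no error guarantee and assumes a spectrum with few frequencies. General methods with guarantees cost $\exp[O(t^d)]$ in $d$ dimensions. We show that ground-state correlators cost less in every dimension, with no assumption of a gap or of few frequencies. On any bounded-degree interaction graph, an explicit extension of short-time Pauli data reaches time $t$ with error $\varepsilon$ at cost $\exp[O(t^2\ln(1/\varepsilon))]$, given sufficiently accurate static expectation values. Given a tensor-network ground state, the exponent falls to $t^{2/3}$ on a chain and to $L+t$ on an $L\times L$ lattice, up to logarithmic factors. All results are analytical.

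## I. Introduction

Scattering and spectroscopy at zero temperature measure Fourier transforms of

$$C(t)=\langle\Omega|A(t)B|\Omega\rangle=\langle\Omega|A\,e^{-i(H-E_0)t}B|\Omega\rangle, \tag{1}$$

where $|\Omega\rangle$ is a ground state with energy $E_0$. The frequency resolution of a calculation is set by the largest time it can reach.

Kemper *et al.* [1] obtain short-time values of $C(t)$ by Pauli propagation and extend them with a low-rank positive fit [2]. They recover magnon spectra in one and two dimensions. They also point out that the low-rank assumption fails for continua, and they leave open how much truncation is acceptable. A later maximum-entropy method [3] accommodates continua by choosing one of the many positive extensions. Positivity also gives rigorous intervals for smeared spectra once data are supplied [4]. Neither approach says in advance how much work a given time and accuracy require.

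The best general guarantees we know of rest on locality [5]. Given local reduced states, McDonough *et al.* [6] achieve cost $\exp[O(t^{d-1}(t+\ln\varepsilon^{-1}))]$. On general bounded-degree graphs, the bound of Wild and Alhambra for product states is $\exp[e^{O(t)}\ln\varepsilon^{-1}]$ [7]. For matrix product states (MPS) on a chain, the guarantees are exponential in $t$ [8–10], although numerical work has long found mild entanglement growth after a local perturbation of a ground state [11].

These guarantees do not use the inequality $H-E_0\ge0$. In this work we use it to lower the exponent in each geometry. The table gives the logarithm of the cost at fixed accuracy. Here $\tilde O$ hides powers of logarithms of the time, system size and input bond dimension, and PEPS stands for projected entangled-pair state.

| Geometry | Earlier | Here | Ground-state input |
|---|---|---|---|
| Chain | $O(t)$ | $\tilde O(t^{2/3})$ | MPS |
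| Cylinder of width $W\le t$ | $O(Wt)$ | $\tilde O((Wt)^{2/3})$ | MPS |
| $L\times L$ lattice, $t\propto L$ | $O(t^2)$ | $\tilde O(t)$ | PEPS |
| Dimension $d\ge3$ | $O(t^d)$ | $O(t^2)$ | Pauli expectation values |
| Any bounded-degree graph | $e^{O(t)}$ | $O(t^2)$ | Pauli expectation values |

## II. Pauli propagation

Consider $N\ge2$ qubits with $H=\sum_a h_a$ and $h_a=J_aP_a$. Each Pauli string $P_a$ has weight at most $k$, where $k\ge2$, and each qubit belongs to at most $D$ terms. Both $k$ and $D$ are constants. We choose the energy unit so that

$$\sum_{a\,\ni\, i}|J_a|\le\frac1{2k}\quad\text{for every qubit } i .$$

In particular, $\sum_a|J_a|\le N/4$. The ground state may be degenerate.

We take $A$ and $B$ to be single-qubit Pauli operators, from which spin structure factors follow by linearity. Throughout, $t\ge1$, $0<\varepsilon\le1/2$ and $\Lambda=\ln(Nt/\varepsilon)$. Costs count arithmetic operations.

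Pauli propagation is generated by $\mathcal L=[H,\cdot]$. Let $\|O\|_1$ denote the sum of the moduli of the Pauli coefficients of $O$. A string $P$ of weight $w$ satisfies $\|\mathcal LP\|_1\le w/k$, and the strings in $\mathcal L^jB$ have weight at most $1+j(k-1)\le k(j+1)$. This gives the familiar factorial bound [12,13] and its consequence for the ground state:

$$\|\mathcal L^jB\|_1\le j!,\qquad \|(H-E_0)^jB|\Omega\rangle\|=\|(\mathcal L^jB)|\Omega\rangle\|\le j!. \tag{2}$$

Our short-time data are the moments

$$\mu_j=\langle\Omega|A\,(\mathcal L^jB)|\Omega\rangle=i^jC^{(j)}(0).$$

By itself, Eq. (2) controls the Taylor series of $C$ only for times below $1$.

## III. Computing correlation functions

### A. Extension from short times

Set $w=-it/(1+it)$, so that $|w|^2=t^2/(1+t^2)$. Define

$$C_n(t)=\sum_{m=0}^{n-1}\bigl(1-|w|^{2(n-m)}\bigr)\,g_m w^m, \tag{3}$$

where

$$g_0=\mu_0,\qquad g_m=\sum_{j=1}^m(-1)^{m-j}\binom{m-1}{j-1}\frac{\mu_j}{j!}.$$

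**Theorem 1.** *The extension satisfies*

$$|C(t)-C_n(t)|\le2\,(1+t^{-2})^{-n/2}.$$

*Let $n=\lceil2(1+t^2)\ln(4/\varepsilon)\rceil$. Then $C(t)$ can be computed to error $\varepsilon$ with $e^{O(n)}$ operations from $e^{O(n)}$ ground-state Pauli expectation values. Each has weight at most $kn$ and is needed to accuracy $2^{-n}\varepsilon$. The same values serve for all earlier times.*

*Proof.* Let $G(z)=\langle\Omega|Ae^{z(H-E_0)}B|\Omega\rangle$. For $\operatorname{Re}z\le1/2$, positivity of $H-E_0$ and Eq. (2) give

$$|G(z)|\le\|e^{(H-E_0)/2}B|\Omega\rangle\|\le\sum_j2^{-j}=2 .$$

The map $\zeta\mapsto\zeta/(1+\zeta)$ sends the unit disk onto $\operatorname{Re}z<1/2$. Hence $g(\zeta)=G(\zeta/(1+\zeta))$ is analytic and bounded by $2$ on the disk. Its Taylor coefficients are the $g_m$, and $g(w)=C(t)$.

Let $p_w$ be the Poisson probability density on the unit circle. It satisfies $\int e^{ij\theta}p_w\,d\theta=w^j$ for $j\ge0$, and $\bar w^{|j|}$ for $j<0$. Therefore

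$$w^n\!\int g(e^{i\theta})e^{-in\theta}p_w\,d\theta=\sum_{m\ge n}g_mw^m+\sum_{m<n}|w|^{2(n-m)}g_mw^m=C(t)-C_n(t).$$

The left side has modulus at most $2|w|^n$. For the stated $n$ this is at most $\varepsilon/2$, and it is smaller at earlier times.

Equation (3) has the form $\sum_{j<n}\gamma_j\mu_j/j!$ with $\sum_j|\gamma_j|\le2^{n-1}$. By Eq. (2), the errors in the expectation values contribute at most $\varepsilon/2$.

To count strings, form the graph whose vertices are $B$ and the terms of $H$, with edges between overlapping supports. Its degree is at most $kD$. Every string in $\mathcal L^jB$ with $j<n$ arises from a connected set of at most $n$ vertices containing $B$. Up to a phase, it is fixed by the subset of terms used an odd number of times. There are at most $(ekD)^m$ connected sets of size $m$ through a given vertex, so only $e^{O(n)}$ strings occur. ∎

The ingredients are classical. The $g_m$ come from a Laguerre expansion, as in Ref. [14], and the summation factors follow Babenko's method for bounded analytic functions [15]. Quadratic spreading is also known in solvable Krylov chains [16].

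Theorem 1 gives a sufficient truncation rule for commutator-based propagation. A weight cutoff of $kn=O(t^2\ln\varepsilon^{-1})$ discards nothing. Moreover, the step from $\mathcal L^jB/j!$ to $\mathcal L^{j+1}B/(j+1)!$ is a contraction in $\|\cdot\|_1$ on the strings that occur. Dropping coefficients below $\varepsilon_c$ after each step thus changes $C_n$ by at most $e^{O(n)}\varepsilon_c$, so $\varepsilon_c=\varepsilon^{O(t^2)}$ suffices.

No extension based on the same information does substantially better. For $A=B$, the spectral measure belongs to the class $\mathcal M$ of probability measures on $[0,\infty)$ whose $j$th moments are at most $j!$.

**Proposition 2.** *For every $n\ge1$, there are two measures in $\mathcal M$ that share all moments of order below $n$ and whose Fourier transforms at time $t$ differ by at least $\frac12(1+4/t^2)^{-n/2}$.*

The proof is in App. A. An extension from $n$ moments that has error at most $\varepsilon$ throughout $\mathcal M$ therefore needs $n\ge\frac12t^2\ln(1/4\varepsilon)$. This matches Theorem 1 up to a constant factor for $\varepsilon\le1/8$.

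### B. Truncating the number of interactions

In one and two dimensions, Theorem 1 does not improve on the light cone, and we need a spatially resolved statement. For a general state, a set of terms with total strength $J$ acts about $tJ$ times during the evolution. For $B|\Omega\rangle$, about $t\sqrt J$ actions suffice, and this holds for many sets simultaneously.

Expand a polynomial in $H$ into *words* $h_{a_1}\cdots h_{a_p}$, without simplifying the products. For a set $b$ of terms, write $J_b=\sum_{a\in b}|J_a|$. The *load* of a word on $b$ is the number of its factors that belong to $b$.

**Lemma 3.** *Let $0<\delta\le1/2$, $|t'|\le t$ and $\Lambda_\delta=\ln(Nt/\delta)$. Let $K=H-E$ with $E_0-1\le E\le E_0$. There are an explicit polynomial $q$ of degree $n=O(\Lambda_\delta t\sqrt N)$ and a number $\tau=O(\Lambda_\delta t)$ with the following properties.*

*(i) $\|q(K)\|\le2$ and $\|(q(K)-e^{-iKt'})B|\Omega\rangle\|\le\delta$.*

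*(ii) Let $\mathcal F$ be a family of at most $2N$ sets of terms, with each term in at most $\ell$ sets, where $1\le\ell\le2N$. Choose budgets $m_b\ge\ell\tau(1+\sqrt{J_b})$. Obtain $\tilde Q$ from $q(K)$ by deleting every word whose load on some $b\in\mathcal F$ exceeds $m_b$. Then $\|\tilde Q-q(K)\|\le\delta$.*

The proof is in App. B. The square root in the degree is the band-edge effect used in low-energy quantum simulation [17,18]. Part (ii) turns that global saving into a local one, including for frustrated Hamiltonians.

### C. Chains and cylinders

Order the qubits on a line, and suppose that the positions within each term differ by at most $W\le N$. A finite-range chain has $W=O(1)$. A cylinder of circumference $L$ or an $L\times L$ torus can be ordered with $W=O(L)$.

**Theorem 4.** *Suppose we are given a normalized MPS $|\phi\rangle$ of bond dimension $\chi$ with $\||\phi\rangle-|\Omega\rangle\|\le\varepsilon^2/(200N^3t^2)$. Then $C(t)$ can be computed to error $\varepsilon$ at cost*

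$$\mathrm{poly}(\chi)\,\exp\!\bigl[O\bigl(W+\Lambda^2(Wt)^{2/3}\bigr)\bigr].$$

The algorithm is Trotterized MPS evolution with soft thresholding of the Schmidt values [19]. Its analysis, in App. C, combines Lemma 3 with the multiple-cut argument of Arad *et al.* [20]. A related use of that argument gives the exponent $2/3$ for thermal states [9].

### D. Two-dimensional lattice

An MPS fixes its cuts in advance. If the cuts may depend on the word being evaluated, the cost falls further.

**Theorem 5.** *Let $H$ have on-site and nearest-neighbor terms on an open $L\times L$ lattice. Suppose we are given a normalized PEPS $|\phi\rangle$ of bond dimension $\chi$ with $\||\phi\rangle-|\Omega\rangle\|\le\varepsilon/8$, and a number $E$ with $0\le E_0-E\le\varepsilon/(4t)$. Then $C(t)$ can be computed to error $\varepsilon$ at cost*

$$\chi^{O(L)}\exp\!\bigl[O(\Lambda L+\Lambda^3t)\bigr].$$

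The proof is in App. D. Its basis is that a region of side $a$ has load $\tilde O(ta)$, so one of its columns has load $\tilde O(t)$.

For $t=O(L)$ and polynomial $\chi$ and $1/\varepsilon$, the cost is $\exp[O(\sqrt N\ln^3N)]$. At times proportional to $L$, both exact evolution and light-cone methods have bounds exponential in $N$. A recent preprint [21] states that unique, uniformly gapped ground states of these Hamiltonians have PEPS approximations with polynomial $\chi$ and error $1/L$. Our proof does not rely on that result.

For product ground states the system size drops out.

**Corollary 6.** *If $|\Omega\rangle$ is a known product state, the cost is $\exp[O(t^{2/3}\ln^2(t/\varepsilon))]$ on a finite-range chain. On the nearest-neighbor square lattice it is $\exp[O(t\ln^3(t/\varepsilon))]$.*

*Proof.* Take a box around $B$ and write $|\Omega\rangle=|\Omega_{\rm in}\rangle|\Omega_{\rm out}\rangle$. Up to a constant, $H'=\langle\Omega_{\rm out}|H|\Omega_{\rm out}\rangle$ obeys the same locality and strength bounds as $H$. By the variational principle, $|\Omega_{\rm in}\rangle$ is a ground state of $H'$, and its energy can be computed directly.

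The two Hamiltonians agree in the interior of the box. By the Lieb–Robinson bound [5], their evolutions of $B$ differ by at most $\varepsilon/2$ for a box of side $O(t+\ln\varepsilon^{-1})$. Since $C(t)=\langle\Omega|AB(-t)|\Omega\rangle$, it suffices to apply Theorem 4 or 5 to $H'$ with $\chi=1$. If $A$ lies outside the box, the resulting correlator is just $\langle A\rangle\langle B\rangle$. ∎

## IV. Discussion

The extension of short-time data proposed in Ref. [1] can be made rigorous without a few-frequency assumption. It is enough that excitation energies are nonnegative and obey Eq. (2). The results therefore cover continua, such as the spinons of the Heisenberg chain.

There are four limitations.

1. The ground state is an input, and finding it may be hard.
2. Theorem 1 needs exponentially accurate static data. Product and stabilizer states supply these exactly. Measurements on copies of $|\Omega\rangle$ supply them with $e^{O(n)}$ samples. A variational state of modest accuracy does not. Theorems 4 and 5 need only inverse-polynomial accuracy.
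3. The earlier bounds hold away from equilibrium, whereas ours do not. In one and two dimensions they also depend more mildly on $\varepsilon$ at fixed $t$.
4. Our gains are asymptotic in $t$. We have not optimized constants or tested the algorithms numerically.

Proposition 2 concerns extension from moments and is not a lower bound on all algorithms. Whether the three exponents $2/3$, $1$ and $2$ can be reduced remains open.

## Appendix A: Proof of Proposition 2

Consider

$$G(z)=\Bigl(\frac z{2-z}\Bigr)^n\frac1{2-z-it}.$$

This rational function vanishes at infinity and has its poles on $\operatorname{Re}z=2$. Partial fractions give $G(z)=\int_0^\infty\sigma(\omega)e^{z\omega}d\omega$ for $\operatorname{Re}z<2$, with a complex density $\sigma$.

On the line $z=1+iy$ we have $|G|^2=1/(1+(y+t)^2)$. Plancherel's theorem then gives $\int|\sigma|^2e^{2\omega}d\omega=1/2$. By Cauchy–Schwarz,

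$$\int\omega^j|\sigma|\,d\omega\le\Bigl(\frac12\,\frac{(2j)!}{2^{2j+1}}\Bigr)^{1/2}\le\frac{j!}2 .$$

Since $G$ has a zero of order $n$ at the origin, the moments of order below $n$ vanish for both $\operatorname{Re}\sigma$ and $\operatorname{Im}\sigma$. One of these two functions, call it $s$, satisfies

$$\Bigl|\int s\,e^{-i\omega t}d\omega\Bigr|\ge\tfrac12|G(-it)|=\tfrac14(1+4/t^2)^{-n/2}.$$

Split $s=s_+-s_-$ into positive and negative parts. The measures $2s_\pm\,d\omega$ have equal mass, at most $1$. Adding the same atom at $\omega=0$ to each gives the required members of $\mathcal M$. ∎

## Appendix B: Proof of Lemma 3

**The polynomial.** We have $0\le K\le N/2+1\le N$. Equation (2) gives

$$\|K^rB|\Omega\rangle\|\le\sum_{j=0}^r\binom rj j!\le e\,r! .$$

Set $r=\lceil\log_2(2e/\delta)\rceil$ and

$$f(\omega)=e^{-i\omega t'}\bigl[1-(1-e^{-\omega/2r})^r\bigr].$$

For $\omega\ge0$ we have $|f|\le1$ and $0\le1-e^{-\omega/2r}\le\omega/2r$. Thus

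$$\|(f(K)-e^{-iKt'})B|\Omega\rangle\|\le\frac{e\,r!}{(2r)^r}\le\frac\delta2 .$$

The function $f$ is a combination of exponentials $e^{-z\omega}$ whose coefficients have total modulus at most $2^r$. Here $z=\alpha+it'$ with $1/2r\le\alpha\le1/2$, so $|z|^2\le2t^2$.

Put $\omega=\frac N2(1-\cos\theta)$ and fix $y>0$ by $\sinh y=1/(t\sqrt{2N})$. On the lines $\operatorname{Im}\theta=\pm y$,

$$\operatorname{Re}(-z\omega)\le\frac N2\Bigl(\sqrt{\alpha^2+|z|^2\sinh^2y}-\alpha\Bigr)\le\frac{N|z|^2\sinh^2y}{4\alpha}\le\frac r2 .$$

Hence $|f|\le4^r$ there. A contour shift shows that the Chebyshev expansion $f(\omega)=\sum_jc_jT_j(1-2\omega/N)$ has $|c_j|\le2\cdot4^re^{-jy}$. In particular,

$$\sum_j|c_j|\le S:=2\cdot4^r\bigl(1+t\sqrt{2N}\bigr)=e^{O(\Lambda_\delta)}.$$

Truncation at some degree $n=O(\Lambda_\delta t\sqrt N)$ has uniform error at most $\delta/2$ on $[0,N]$. This defines $q$ and proves (i).

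**Complex couplings.** Let $x$ be Hermitian with $\|x\|\le1$, and let $u$ be any operator, with $\beta=\|u\|$. The differences $\Delta_j=T_j(x+u)-T_j(x)$ obey

$$\Delta_{j+1}=2x\Delta_j-\Delta_{j-1}+2uT_j(x+u),\qquad\Delta_0=0,\quad\Delta_1=u .$$

In terms of Chebyshev polynomials of the second kind, the solution is

$$T_j(x+u)=T_j(x)+U_{j-1}(x)u+2\sum_{i=1}^{j-1}U_{j-1-i}(x)\,u\,T_i(x+u).$$

Now $\|T_j(x)\|\le T_j(1)$ and $\|U_j(x)\|\le U_j(1)$. Comparing by induction with the scalar case $x=1$, $u=\beta$ gives

$$\|T_j(x+u)\|\le T_j(1+\beta)\le e^{j\sqrt{2\beta}} .$$

Define $Q(\mathbf z)=q(\sum_az_ah_a-E)$. Taking $x=1-2K/N$ and $u=-\frac2N\sum_a(z_a-1)h_a$, we obtain

$$\|Q(\mathbf z)\|\le S\exp\Bigl[\tau_0\Bigl(\sum_a|z_a-1||J_a|\Bigr)^{1/2}\Bigr],\qquad\tau_0=\frac{2n}{\sqrt N}. \tag{B1}$$

**Deleting words.** Set $\kappa=\ln(16SN^2/\delta)$ and $\tau=\max(2\tau_0,\kappa)=O(\Lambda_\delta t)$. For a nonempty subfamily $\mathcal S\subseteq\mathcal F$, let $Q_{\mathcal S}$ be the part of $q(K)$ made of words that exceed the budget of every $b\in\mathcal S$.

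Substitute $z_a=\prod_{b\in\mathcal S,\,b\ni a}\zeta_b$, so that the exponent of $\zeta_b$ is the load on $b$. On the torus $|\zeta_b|=e^{1/\ell}$ we have $|z_a-1|\le e+1<4$. Terms outside the sets of $\mathcal S$ have $z_a=1$. Equation (B1) therefore gives

$$\|Q\|\le S\prod_{b\in\mathcal S}e^{2\tau_0\sqrt{J_b}} .$$

Apply Cauchy's coefficient estimate and sum over the excess loads, using $\sum_{m>m_b}e^{-m/\ell}\le2\ell e^{-m_b/\ell}$. The result is

$$\|Q_{\mathcal S}\|\le S\prod_{b\in\mathcal S}2\ell\,e^{2\tau_0\sqrt{J_b}-m_b/\ell}\le S\,(2\ell e^{-\kappa})^{|\mathcal S|}.$$

By inclusion–exclusion, $\tilde Q-q(K)=\sum_{\mathcal S\ne\emptyset}(-1)^{|\mathcal S|}Q_{\mathcal S}$. Since $2\ell|\mathcal F|e^{-\kappa}\le\delta/2S$,

$$\|\tilde Q-q(K)\|\le S\bigl[(1+2\ell e^{-\kappa})^{|\mathcal F|}-1\bigr]\le\delta .\qquad∎$$

## Appendix C: Proof of Theorem 4

Set $M=\lceil4N^2t^2/\varepsilon\rceil$ and $\delta=\varepsilon/(40MN)$. Then $\Lambda_\delta=O(\Lambda)$ and $\||\phi\rangle-|\Omega\rangle\|\le\delta$.

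**Schmidt rank.** Fix a cut $c$ and a time $0\le t'\le t$. For $i=1,\dots,s$, let $V_i$ be the sum of the terms that straddle the cut $c_i=c+(i-1)W$. Set $V_i=0$ if this cut lies beyond the chain. No term straddles two of the cuts. Each $V_i$ has at most $DW$ terms, of total strength at most $W$.

Apply Lemma 3 with $E=E_0$ to the single set containing all these terms, with budget $m=\tau(1+\sqrt{sW})$. Then $\tilde Q$ is a sum of at most $(n+1)^s$ components. Each has a fixed degree $m_i$ in each $V_i$, with $\sum_im_i\le m$.

Take one component, and choose $i$ with $m_i\le m/s$. Replace each $V_l$ by $z_lV_l$ in $q(K)$ and extract the coefficient of $z_i^{m_i}$. By discrete Fourier inversion, the component is a combination of $(n+1)^{s-1}$ such coefficients, with the other $z_l$ fixed at roots of unity.

For fixed values of those $z_l$, the argument of $q$ is $G_L+G_R+z_iV_i$, where $G_L$ and $G_R$ act on opposite sides of $c_i$. Expand the coefficient into product operators. Every left factor has the form

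$$G_L^{p_0}P^L_1G_L^{p_1}\cdots P^L_{m_i}G_L^{p_{m_i}},\qquad 0\le p_j\le n,$$

where each $P^L_j$ is the left part of a Pauli string in $V_i$. There are at most $(n+1)^{m_i+1}(DW)^{m_i}$ such factors, which bounds the operator Schmidt rank across $c_i$.

Moving the cut from $c_i$ to $c$ multiplies the rank by at most $4^{sW}$. The rank of $\tilde Q$ across $c$ is therefore at most

$$R=4^{sW}(n+1)^{2s}\bigl[(n+1)DW\bigr]^{\lfloor m/s\rfloor+1}.$$

With $s=\lceil(t^2/W)^{1/3}\rceil$,

$$\ln R=O\bigl(sW+s\Lambda+\Lambda^2t\sqrt{W/s}\bigr)=O\bigl(W+\Lambda^2(Wt)^{2/3}\bigr).$$

The vector $\tilde QB|\phi\rangle$ has Schmidt rank at most $\chi R$ across $c$, and $\|\tilde Q\|\le3$. Hence, for every cut and every $t'\le t$, the exact state $\psi(t')=e^{-iHt'}B|\Omega\rangle$ is within $5\delta$ of a vector of Schmidt rank at most $\chi R$.

**Algorithm.** Let $U=\prod_ae^{-ih_at/M}$. It is a matrix product operator of bond dimension at most $2^{DW}$, and $\|U-e^{-iHt/M}\|\le(Nt/M)^2$.

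Start from $B|\phi\rangle$ and repeat the following step $M$ times. Apply $U$. Then, at each cut in turn, replace every Schmidt value $\sigma$ by $\max(\sigma-\alpha,0)$, where $\alpha=\delta/\sqrt{\chi R}$. Do not renormalize.

**Cost.** The norm never exceeds $1$, so at most $\alpha^{-2}$ Schmidt values survive a thresholding. A thresholding can be realized by an operator on the left of its cut, and also by one on the right. It therefore raises the rank at no other cut. The bond dimension after each step is at most $\chi R/\delta^2$, which gives the stated cost.

**Error.** Soft thresholding is the proximal map of a multiple of the nuclear norm, so it does not increase distances [19]. Applied to an exact state $\psi(t')$, it moves that state by

$$\Bigl(\sum_i\min(\sigma_i,\alpha)^2\Bigr)^{1/2}\le(\chi R\alpha^2+25\delta^2)^{1/2}\le6\delta .$$

Each thresholding thus adds at most $6\delta$ to the distance from the exact state. The final vector $\tilde\psi$ obeys

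$$\|\tilde\psi-\psi(t)\|\le\delta+\varepsilon/4+6MN\delta\le\varepsilon/2 .$$

Output $e^{i\tilde Et}\langle\phi|A|\tilde\psi\rangle$, where $\tilde E=\langle\phi|H|\phi\rangle$. Since $|\tilde E-E_0|\le N\delta$, the total error is at most $\varepsilon/2+\delta+N\delta t<\varepsilon$. ∎

## Appendix D: Proof of Theorem 5

Pad the lattice with uncoupled qubits so that $L$ is a power of two. *Anchor* each on-site term at its site, and each bond term at its left or lower endpoint. The load of a region counts the factors anchored in it.

**Budgets.** Let $\mathcal F$ consist of the terms anchored in each dyadic square, that is, each aligned square of side $\sigma=1,2,4,\dots,L$. Then $|\mathcal F|\le2N$, $\ell=1+\log_2L$ and $J_b\le\sigma^2$. Apply Lemma 3 with $t'=t$, $\delta=\varepsilon/8$ and

$$m_b=\lambda\sigma,\qquad\lambda=2\ell\tau=O(\Lambda^2t).$$

Replacing $E_0$ by $E$ in Eq. (1) costs at most $\varepsilon/4$. Passing to $q(K)$ costs $\delta$, replacing $\Omega$ by $\phi$ costs $\varepsilon/2$, and passing to $\tilde Q$ costs $\delta$. Thus

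$$|C(t)-\langle\phi|A\tilde QB|\phi\rangle|\le\varepsilon .$$

We now evaluate this matrix element exactly.

**Reduction to a planar network.** Let $F(\mathbf z)=\prod_a(1+z_ah_a)$ in a fixed order, and let $[\cdot]_p$ denote the part of total degree $p$. Then

$$\Bigl(\sum_az_ah_a\Bigr)^p=[(F-1)^p]_p=\sum_{M=0}^p(-1)^{p-M}\binom pM[F^M]_p .$$

The budgets depend only on the monomial in $\mathbf z$. It therefore suffices, for each $M\le p\le n$, to sum the degree-$p$ coefficients of $\langle\phi|AF^MB|\phi\rangle$ that respect them.

Call each factor $1+z_ah_a$ of $F^M$ a *slot*. A *history* specifies the slots at which $h_a$ is selected. Products of Pauli strings factorize over sites, so the amplitude of a history is the contraction of a square-lattice network. Each bond carries the bra and ket PEPS indices. The tensor at a site depends only on the selected slots of terms that act there, and we include each factor $J_a$ at its anchor.

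**A light cut.** For a rectangle $R$, consider histories of the terms that touch $R$. Call such a history *admissible* if the load of $b\cap R$ is at most $m_b$ for every dyadic square $b$.

Suppose $R$ has $a\ge2$ columns and at most $a$ rows. The other case is symmetric. At most four dyadic squares of side less than $2a$ cover $R$, so an admissible history has load at most $8\lambda a$ in $R$. The lightest of the first $a-1$ columns then has load at most $16\lambda$.

Break ties by taking the leftmost column, and define the *canonical cut* to lie immediately to its right. All terms crossing this cut inside $R$ are anchored in that column. Hence at most $16\lambda$ selected slots cross it.

**The table.** For each rectangle $R$, we use two kinds of labels.

- The *boundary data* $\partial$ specify the PEPS indices and selected slots on all bonds leaving $R$. We allow at most $16\lambda$ selected slots on each side.
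- The *record* $\rho$ lists the load of each row and column of $R$. It also lists the load of $b\cap R$ for each dyadic square $b$ that meets $R$ without being contained in it.

Define $Z(R,\partial,\rho)$ as the product of the site tensors in $R$, summed over the internal PEPS indices and over the admissible histories with these labels. For a single site, compute it by enumerating the selections of at most $\lambda$ on-site slots.

For larger $R$, the record determines the canonical cut, which splits $R$ into $R_1$ and $R_2$. The records of the two parts determine the record of $R$. They also decide whether two admissible histories that agree on the cut join to an admissible history on $R$. Indeed, a dyadic square contained in one part has already been checked, and any other square meeting $R$ is recorded in each part that it meets. Consequently,

$$Z(R,\partial,\rho)=\sum_{\text{cut data}}\ \sum_{\rho_1,\rho_2}Z(R_1,\partial_1,\rho_1)\,Z(R_2,\partial_2,\rho_2). \tag{D1}$$

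The outer sum runs over the PEPS indices and the selections of at most $16\lambda$ slots on the cut. These, together with $\partial$, fix $\partial_1$ and $\partial_2$. The inner sum runs over pairs of records that respect the budgets and combine to $\rho$.

Each admissible history is counted exactly once, because its record fixes its cut. Every side of $R_1$ or $R_2$ is either the cut or part of a side of $R$, so the required entries are in the table. The desired degree-$p$ sum is the sum of the entries for the whole lattice with total load $p$.

This is a separator recursion of the kind used for tensor-network contraction [22]. The records allow the separator to vary with the history.

**Cost.** There are at most $L^4$ rectangles. Each side has $O(Ln)$ slots, so the number of boundary data is at most

$$\chi^{8L}\,[O(Ln)]^{64\lambda}=\chi^{8L}e^{O(\Lambda^3t)}.$$

For each $\sigma$, only $O(L/\sigma)$ dyadic squares of side $\sigma$ straddle the boundary of $R$. A record therefore has $O(L)$ entries, each at most $8\lambda L$, and there are $e^{O(\Lambda L)}$ records.

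Evaluating Eq. (D1) in order of increasing area takes a number of operations polynomial in these counts. Repeating for all $M\le n$ gives the stated cost. ∎
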